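\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\mat}{{\rm Mat}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{assum}{Assumption}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Necessary and Sufficient Conditions for the Cellularity\\ of Twisted Semigroup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilcox gave sufficient conditions, in terms of maximal subgroups, for a twisted algebra of a finite regular semigroup to be
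cellular. We extend his theorem to all finite semigroups, and prove that the resulting conditions are also necessary when the
semigroup is regular and the twisting is invertible. No relation between the cellular basis and the semigroup is assumed. The
criterion holds over every field and principal ideal domain, and over every commutative ring if cell modules are allowed to be
projective. If either regularity or invertibility is dropped, the converse fails and deciding cellularity is NP-hard.

\medskip
\noindent\emph{Key words:} cellular, twisted semigroup algebra, Sch\"utzenberger group
\end{abstract}

\section{Introduction}
A standard way to show that an algebra of diagrams is \emph{cellular}, in the sense of Graham and Lehrer \cite{GL}, is to view it
as a twisted semigroup algebra and to build a cellular basis from cellular bases for the maximal subgroups. East \cite{East} did
this for inverse semigroups. Wilcox \cite[Theorem 5]{Wilcox} did it for twisted algebras of finite semigroups in which every $\DD$
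class contains an idempotent fixed by the anti-involution, and so treated the partition, Brauer and Temperley-Lieb algebras
together. May \cite{May} gave an analogue for arbitrary finite monoids, for a weaker kind of basis with no anti-involution. In the
opposite direction, Guo and Xi \cite{GX} used maximal subgroups to characterise the twisted algebras of regular semigroups which
are cellular \emph{of type JH}, meaning that the cell datum is adapted to Green's relations. They allow more general twistings
and anti-involutions than Wilcox. Their result leaves the possibility that the algebra is cellular by virtue of some basis which
ignores the semigroup, while the algebra of one of its groups is not.

We show that this cannot happen when the semigroup is regular and the twisting is invertible. Theorem \ref{main} first removes
regularity and the fixed idempotents from Wilcox's theorem, and then shows that for regular semigroups and invertible twistings
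the remaining conditions are necessary. The first step adapts the methods of \cite{Wilcox} and \cite{May}. The second is the main
contribution, and its substance lies in the case where the group algebras are not semisimple. It rests on a property of
arbitrary cellular algebras (Theorem \ref{ideal}): an ideal $A\eps A$ which is a direct sum of copies of $\eps A$ is spanned by
cells, after a triangular change of basis. In Section \ref{sec:hard} we show that the converse does not extend to all finite
semigroups, or to all twistings. In that generality, cellularity can encode the existence of a projective plane of a given order.

\section{Semigroups}\label{sec:semi}
Throughout, $S$ is a finite semigroup and $S^1$ is obtained from it by adjoining a new identity. We write $L_x$, $K_x$ and $H_x$
for the classes of $x$ under Green's relations $\LL$, $\RR$ and $\HH$, and use the following standard facts \cite{CP}. The
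relations $\DD$ and $\JJ$ are equal, so the $\DD$ classes are partially ordered. An $\LL$ class and an $\RR$ class in the same
$\DD$ class meet in an $\HH$ class. If $ax\;\DD\;x$ then $ax\;\LL\;x$, and in that case left multiplication by $a$ is a bijection
$K_x\to K_{ax}$ which preserves $\LL$ classes (Green's Lemma). The dual statements also hold.

We number the $\DD$ classes $D_1,\ldots,D_n$ so that $D_i<D_j$ implies $i<j$. Then each set $I_j=D_1\cup\cdots\cup D_j$ is an
ideal of $S$, and we put $I_0=\emptyset$. The number of $\RR$ classes in a $\DD$ class $D$ is denoted by $r_D$.

Fix an element $h$ of a $\DD$ class $D$. Given $x\in L_h$ and $y\in K_h$, write $x=ah$ and $y=hb$ with $a,b\in S^1$, and set
\[
  x\diamond y=ahb=ay=xb.
\]
The last two expressions show that this is independent of $a$ and $b$. It is the composition in the Sch\"utzenberger category of
\cite{CS}, and it is the ordinary product when $h$ is idempotent.

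\begin{lem}\label{diamond}
Let $x\in L_h$ and $y\in K_h$.
\begin{enumerate}
\item The map $x\diamond{-}$ is a bijection $K_h\to K_x$ preserving $\LL$ classes, and the map ${-}\diamond y$ is a bijection
$L_h\to L_y$ preserving $\RR$ classes.
\item We have $(x\diamond g)\diamond y=x\diamond(g\diamond y)$ for $g\in H_h$, and $(H_h,\diamond)$ is a group with identity $h$.
\item Let $s\in S$. If $sx\in D$, then $sx\in L_h$ and $s(x\diamond y)=(sx)\diamond y$. Otherwise $s(x\diamond y)$ lies in a class
below $D$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is Green's Lemma for multiplication by $a$ and by $b$. Both sides of the equation in (ii) equal $agb$, so by (i) the set
$H_h$ is a finite cancellative monoid under $\diamond$. Part (iii) follows from $s(x\diamond y)=(sx)b$.
\end{proof}
The group in (ii) is the \emph{Sch\"utzenberger group} of $D$.

\section{Twisted Semigroup Algebras}\label{sec:twist}
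Let $R$ be a nonzero commutative ring with identity. A \emph{twisting} is a map $\alpha:S\times S\to R$ with
$\alpha(x,y)\alpha(xy,z)=\alpha(x,yz)\alpha(y,z)$ for all $x,y,z\in S$. This says exactly that the product
$x\cdot y=\alpha(x,y)(xy)$ makes the free $R$-module on $S$ into an associative algebra $R^\alpha[S]$. We write $R[T]$ for the
span of a subset $T$, and extend $\alpha$ to $S^1$ by $\alpha(1,x)=\alpha(x,1)=1$.

\begin{defn}\label{nondeg}
The twisting $\alpha$ is \emph{nondegenerate} if every $\DD$ class contains an idempotent $e$ such that $\alpha(x,y)$ is
invertible for all $x\in L_e$ and $y\in K_e$.
\end{defn}
This forces $S$ to be regular, and it holds for any twisting of a regular semigroup by invertible elements. Its effect on the
algebra is described by the following notion.

\begin{defn}
Let $\eps$ be an idempotent in an $R$-algebra $A$. The ideal $J=A\eps A$ is \emph{free at $\eps$}, with \emph{basis}
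$v_1,\ldots,v_r\in A\eps$, if $J$ is a direct summand of $A$ as an $R$-module and the map
\[
  (\eps A)^r\to J,\qquad (x_i)\mapsto\sum_iv_ix_i
\]
is bijective.
\end{defn}
This property is preserved by extension of scalars. Since $A\eps=J\eps$, it implies that $A\eps$ is a free right
$\eps A\eps$-module on $v_1,\ldots,v_r$.

When $\alpha$ is nondegenerate and a class $D=D_j$ is under discussion, we fix $e\in D$ as in Definition \ref{nondeg} and write
\[
  G_D=H_e,\qquad \bar A=R^\alpha[S]/R[I_{j-1}],\qquad \eps=\alpha(e,e)^{-1}e\in\bar A.
\]

\begin{lem}\label{layerfree}
In this notation $\eps$ is idempotent, $\eps\bar A=R[K_e]$, $\bar A\eps=R[L_e]$ and $\eps\bar A\eps=R^\alpha[G_D]$. The ideal
$R[D]$ of $\bar A$ is free at $\eps$, with a basis of size $r_D$.
\end{lem}
\begin{proof}
Clearly $\eps\cdot\eps=\eps$. For $x\in S$, the element $ex$ lies in $K_e$ or in $I_{j-1}$. For $y\in K_e$ we have $ey=y$, so
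$\eps\cdot y$ is an invertible multiple of $y$. Hence $\eps\bar A=R[K_e]$. The second equation is dual, and the third follows by
intersecting. Let $v_1,\ldots,v_r$ represent the $\HH$ classes in $L_e$. By Green's Lemma and nondegeneracy, left multiplication
by $v_i$ maps $R[K_e]$ bijectively onto $R[K_{v_i}]$. The classes $K_{v_i}$ partition $D$, so the last claim follows.
\end{proof}

\section{Cellular Algebras}\label{sec:cell}
It will be convenient to define cellularity without bases, much as in \cite{KX1}, and to do so for modules as well as algebras.
Algebras need not be unital, and $A^1$ denotes $A$ with an identity adjoined. Anti-involutions of algebras are $R$-linear. An
element of $W\otimes W$ is \emph{symmetric} if it is fixed by the exchange of the two factors.

\begin{defn}
Let $A$ be an $R$-algebra, and let $X$ be a left $A$-module with an $R$-linear map $*:X\to X$ whose square is the identity. A
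\emph{cell structure} on $X$ consists of left $A$-modules $W_1,\ldots,W_m$, finitely generated and projective over $R$, and
$R$-linear maps $c_\lambda:W_\lambda\otimes_RW_\lambda\to X$, with the following properties.
\begin{enumerate}
\item[(S1)] The map $\bigoplus_\lambda c_\lambda$ is bijective.
\item[(S2)] $c_\lambda(w\otimes w')^*=c_\lambda(w'\otimes w)$.
\item[(S3)] $ac_\lambda(w\otimes w')-c_\lambda(aw\otimes w')\in X_{\lambda-1}$ for $a\in A$, where $X_\lambda$ denotes the sum
of the images of $c_1,\ldots,c_\lambda$.
\end{enumerate}
An algebra $A$ with an anti-involution $*$ is \emph{projectively cellular} if the module $X=A$ has a cell structure. It is
\emph{cellular} if the \emph{cell modules} $W_\lambda$ can be chosen free over $R$.
\end{defn}

This is the usual meaning of cellular. Bases $\{C_s\}$ of the $W_\lambda$ give a cellular basis
$C^\lambda_{st}=c_\lambda(C_s\otimes C_t)$, and a cell datum in the sense of \cite{GL} gives a cell structure once its partial
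order is refined to a total order. Call $R$ \emph{projective-free} if its finitely generated projective modules are free, and
\emph{connected} if its only idempotents are $0$ and $1$. Fields, local rings and principal ideal domains are projective-free, and
over such rings the word ``projectively'' can be ignored.

Suppose $A$ has a cell structure. The $A_\lambda$ are then two-sided ideals stable under $*$. For $x\in A_\lambda$, let
$[x]_\lambda\in W_\lambda\otimes W_\lambda$ be its component under (S1), which we call its \emph{leading term}. It is symmetric if
$x^*=x$, and by (S2) and (S3),
\begin{equation}\label{lead}
  [axb^*]_\lambda=(a\otimes b)[x]_\lambda\qquad\text{for }a,b\in A^1.
\end{equation}
So for idempotents $\eps,\eta\in A^1$, taking leading terms gives isomorphisms
\begin{equation}\label{factors}
  (\eps A\eta^*\cap A_\lambda)/(\eps A\eta^*\cap A_{\lambda-1})\cong\eps W_\lambda\otimes\eta W_\lambda.
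\end{equation}
The next lemma collects versions of the truncation and inflation constructions of K\"onig and Xi \cite{KX1,KX2}. Complements are
always complements as $R$-modules.

\begin{lem}\label{ops}
Let $A$ be an algebra with an anti-involution $*$.
\begin{enumerate}
\item If $A$ has a cell structure and $\eps\in A$ is idempotent, then the $\eps A\eps$-module $\eps A\eps^*$ has a cell structure
with modules $\eps W_\lambda$.
\item If a module $X$ over an algebra $B$ has a cell structure with modules $W_\lambda$, then the $\mat_r(B)$-module $\mat_r(X)$,
with $(x_{ij})^*=(x_{ji}^*)$, has one with modules $W_\lambda^r$.
\item Let $0=J_0\subseteq\cdots\subseteq J_n=A$ be $*$-stable ideals with $*$-stable complements. If every $A$-module
$J_j/J_{j-1}$ has a cell structure, then $A$ has one with the same modules.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), use the maps $w\otimes w'\mapsto\eps c_\lambda(w\otimes w')\eps^*$. The image has leading term $w\otimes w'$, so the
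axioms follow from (\ref{lead}) and (\ref{factors}). For (ii), send $(w_i)\otimes(w'_j)$ to the matrix with entries
$c_\lambda(w_i\otimes w'_j)$. For (iii), the complement of $J_{j-1}$ meets $J_j$ in a $*$-stable submodule which maps bijectively
onto $J_j/J_{j-1}$. Lift the maps $c_\lambda$ to these submodules and list them in order of increasing $j$.
\end{proof}

Cell structures are preserved by extension of scalars, so we can often reduce to the case where $R$ is a field. In that case we
need the following results of \cite[Sections 2 and 3]{GL}, which apply to a non-unital algebra after the identity of $A^1$ is
added as a last cell. Each $W_\lambda$ has a symmetric bilinear form such that
\begin{equation}\label{form}
  \langle aw,w'\rangle=\langle w,a^*w'\rangle,\qquad c_\lambda(u\otimes u')w=\langle u',w\rangle u,\qquad A_{\lambda-1}W_\lambda=0.
\end{equation}
Let $E_\lambda$ be the quotient of $W_\lambda$ by the radical of this form. The nonzero $E_\lambda$ are exactly the simple modules
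on which $A$ does not act as zero. If $A$ is semisimple, the nonzero $W_\lambda$ are themselves a complete list of distinct simple
modules.

\begin{lem}\label{count}
Suppose $R$ is a field.
\begin{enumerate}
\item If $A$ is cellular and $\eps\in A$ is idempotent, then $\dim\eps M=\dim\eps^*M$ for every finite dimensional $A$-module $M$.
\item If $X$ has a cell structure, then any basis of $X$ which is permuted by $*$ has exactly $\sum_\lambda\dim W_\lambda$ fixed
elements.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (i) are additive along a composition series of $M$. On $E_\lambda$ the operators $\eps$ and $\eps^*$ are adjoint
under a nondegenerate form, and so have equal rank. For (ii), if a permuted basis has $f$ fixed elements, then the fixed subspace
of $*$ has dimension $(\dim X+f)/2$, in any characteristic. Thus $f$ does not depend on the basis, and we may compute it from the
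basis $C^\lambda_{st}$.
\end{proof}

\section{The Main Theorem}\label{sec:main}
We keep the first two assumptions of \cite{Wilcox}.
\begin{assum}\label{A1}
The finite semigroup $S$ is equipped with an anti-involution $*$, and $\alpha$ is a twisting of $S$ with values in a nonzero
commutative ring $R$.
\end{assum}
\begin{assum}\label{A2}
We have $\alpha(x,y)=\alpha(y^*,x^*)$ for all $x,y\in S$.
\end{assum}
Thus $*$ extends to an anti-involution of $A=R^\alpha[S]$, and in this section cellularity always refers to $*$. In place of a
fixed idempotent we use an arbitrary fixed element $h$. For such an element $K_h=L_h^*$ and $(x\diamond y)^*=y^*\diamond x^*$.

\begin{defn}
A \emph{frame} for a $\DD$ class $D$ is an element $h\in D$ with $h^*=h$, together with a map $\beta$ from $L_h\times K_h$ to the
units of $R$, such that
\begin{align}
  \beta(x,g)\beta(x\diamond g,y)&=\beta(x,g\diamond y)\beta(g,y),\label{F1}\\
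  \alpha(s,x)\beta(sx,y)&=\alpha(s,x\diamond y)\beta(x,y),\label{F2}\\
  \beta(x,y)&=\beta(y^*,x^*)\label{F3}
\end{align}
for all $x\in L_h$, $y\in K_h$, $g\in H_h$ and $s\in S$ with $sx\in L_h$.
\end{defn}

Assumptions 3 and 4 of \cite{Wilcox} say that every $\DD$ class has a frame in which $h$ is idempotent. In the cases of most
interest the map $\beta$ comes for free, and $D$ has a frame exactly when it contains a fixed element (Lemma \ref{frames}).

Given a frame, put $x\circ y=\beta(x,y)(x\diamond y)$ and extend this to a bilinear map $R[L_h]\times R[K_h]\to R[D]$. By
(\ref{F1}) and (\ref{F3}),
\[
  B_D=(R[H_h],\circ)
\]
is a twisted algebra of the Sch\"utzenberger group, with identity $\beta(h,h)^{-1}h$ and anti-involution $*$. Let
$v_1,\ldots,v_r$ represent the $\HH$ classes in $L_h$, so that $r=r_D$.

\begin{thm}\label{main}
Suppose Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
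\item If every $\DD$ class $D$ has a frame for which $B_D$ is cellular, with basis $C^\lambda_{st}$, then $R^\alpha[S]$ is
cellular, with basis consisting of the elements $v_i\circ C^\lambda_{st}\circ v_j^*$. If the $B_D$ are projectively cellular, so
is $R^\alpha[S]$.
\item Suppose $\alpha$ is nondegenerate. Then $R^\alpha[S]$ is projectively cellular if and only if every $\DD$ class $D$ contains
an element fixed by $*$ and every $B_D$ is projectively cellular. In this case frames exist, and the condition on $B_D$ does not
depend on the frame chosen.
\item Suppose $\alpha$ is nondegenerate and $R$ is connected. Then $R^\alpha[S]$ is cellular if and only if every $\DD$ class $D$
contains an element fixed by $*$ and every $\mat_{r_D}(B_D)$ is cellular.
\end{enumerate}
\end{thm}

Theorem 5 of \cite{Wilcox} is the case of (i) in which each $h$ is idempotent. We record two special cases of (ii). The first
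says that the hypothesis on the groups in Corollary 6 of \cite{Wilcox} is necessary. It follows on taking $\beta$ to be a
restriction of $\alpha$.

\begin{cor}\label{units}
Suppose Assumptions \ref{A1} and \ref{A2} hold and $R$ is projective-free. Suppose every $\DD$ class $D$ contains an idempotent
$e=e^*$ such that $\alpha$ takes invertible values on $L_e\times K_e$. Then $R^\alpha[S]$ is cellular if and only if every
$R^\alpha[G_D]$ is cellular.
\end{cor}

\begin{cor}
Suppose Assumptions \ref{A1} and \ref{A2} hold, $\alpha$ is nondegenerate, and all subgroups of $S$ are trivial. Then
$R^\alpha[S]$ is cellular if and only if $x^*\;\DD\;x$ for all $x\in S$.
\end{cor}
Indeed the condition says that $D^*=D$ for every $D$, which is necessary by (ii). When it holds, the $\HH$ class $K_x\cap K_x^*$
consists of a single fixed element and $B_D\cong R$, so (i) applies.

We now prove (i), and prepare for the other parts, in three lemmas. The proof is completed in the next section.

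\begin{lem}\label{frames}
A $\DD$ class $D$ containing a fixed element has a frame in each of the following cases: $\alpha$ takes invertible values;
$\alpha$ is nondegenerate; $\alpha(x,y)=\alpha(x,z)$ whenever $y\;\RR\;z$. In the last case we may take $\beta=1$ at any fixed
element.
\end{lem}
\begin{proof}
The last case holds because $x\diamond y\;\RR\;x$. In the other two, we claim that there is a fixed element $h\in D$ such that
every $x\in L_h$ has the form $ah$, where $a\in S^1$ and $\alpha(a,y)$ is invertible for all $y\in K_h$. In the first case any
fixed element will do. In the second, start from any fixed $h_0\in D$, choose $v\in K_e\cap L_{h_0}$, and put $h=v\diamond v^*$,
with $\diamond$ formed at $h_0$. Then $h^*=h$ and $K_h=K_e$, and $L_h=L_eh$ by Green's Lemma. This proves the claim.

Define a bilinear map on $(A^1\cdot h)\times(h\cdot A^1)$ by $(p\cdot h)\circ(h\cdot q)=p\cdot h\cdot q$. It is well defined for
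the same reason as $\diamond$. For $x=ah$ as in the claim we have $x=\alpha(a,h)^{-1}a\cdot h$. So $L_h\subseteq A^1\cdot h$, and
applying $*$ gives $K_h\subseteq h\cdot A^1$. Moreover $x\circ y=\beta(x,y)(x\diamond y)$ for $y\in K_h$, where
$\beta(x,y)=\alpha(a,h)^{-1}\alpha(a,y)$ is invertible. The identities
\[
  (x\circ g)\circ y=x\circ(g\circ y),\qquad (s\cdot x)\circ y=s\cdot(x\circ y),\qquad (x\circ y)^*=y^*\circ x^*
\]
follow from the definition of $\circ$. Comparing coefficients gives (\ref{F1}), (\ref{F2}) and (\ref{F3}).
\end{proof}

\begin{lem}\label{suff}
Suppose every $\DD$ class has a frame and every algebra $\mat_{r_D}(B_D)$ has a cell structure. Then $A$ has a cell structure
whose modules are the same as $R$-modules.
\end{lem}
\begin{proof}
Each $\DD$ class contains a fixed element and so is stable under $*$. Hence each ideal $R[I_j]$ is $*$-stable and has the
$*$-stable complement $R[S\setminus I_j]$. Fix $D$, and regard $R[D]$ as the corresponding factor of this chain of ideals. Define
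\[
  \Theta:\mat_r(B_D)\to R[D],\qquad (b_{ij})\mapsto\sum_{i,j}v_i\circ b_{ij}\circ v_j^*.
\]
By Lemma \ref{diamond}, the map $g\mapsto v_i\diamond g\diamond v_j^*$ is a bijection from $H_h$ to $K_{v_i}\cap K_{v_j}^*$, and
these $\HH$ classes partition $D$. Since $\beta$ takes invertible values, $\Theta$ is bijective. It commutes with $*$ by
(\ref{F1}) and (\ref{F3}). Similarly $R[L_h]$ is a free right $B_D$-module on $v_1,\ldots,v_r$.

By Lemma \ref{diamond}(iii) and (\ref{F2}), $R[L_h]$ is an $A$-submodule of $R[D]$, and in $R[D]$ we have
\begin{equation}\label{commute}
  a\cdot(x\circ y)=(a\cdot x)\circ y\qquad\text{for }a\in A,\ x\in R[L_h],\ y\in R[K_h].
\end{equation}
So $A$ acts on $R[L_h]$ by $B_D$-linear maps. This gives a homomorphism $\rho:A\to\mat_r(B_D)$, and (\ref{commute}) shows that
$a\cdot\Theta(b)=\Theta(\rho(a)b)$. Thus $\Theta$ and $\rho$ carry a cell structure on $\mat_r(B_D)$ to one on the $A$-module
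$R[D]$. Now apply Lemma \ref{ops}(iii).
\end{proof}
Together with Lemma \ref{ops}(ii), this proves Theorem \ref{main}(i).

\begin{lem}\label{compare}
Suppose $\alpha$ is nondegenerate and $D$ has a frame, and put $T=K_e\cap K_e^*$. There are an algebra isomorphism
$\psi:R^\alpha[G_D]\to B_D$ and an $R$-module isomorphism $\theta:B_D\to R[T]$ such that
\[
  \theta(b^*)=\theta(b)^*\qquad\text{and}\qquad g\cdot\theta(b)=\theta(\psi(g)\circ b).
\]
Hence cell structures on $B_D$ correspond to cell structures on the $R^\alpha[G_D]$-module $R[T]$.
\end{lem}
\begin{proof}
Choose $v\in K_e\cap L_h$ and put $\theta(b)=v\circ b\circ v^*$. As in the previous proof, $\theta$ is a bijection onto $R[T]$
which commutes with $*$. By Green's Lemma and nondegeneracy, $g\mapsto g\cdot v$ is a bijection $R^\alpha[G_D]\to R[H_v]$. So is
the map $b\mapsto v\circ b$ from $B_D$. We may therefore define a linear bijection $\psi$ by $g\cdot v=v\circ\psi(g)$. Equations
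(\ref{F1}) and (\ref{F2}) give
\[
  g\cdot g'\cdot v=(g\cdot v)\circ\psi(g')=v\circ(\psi(g)\circ\psi(g')),
\]
so $\psi$ is multiplicative. The formula for $g\cdot\theta(b)$ follows in the same way.
\end{proof}

\section{Free Ideals of Cellular Algebras}\label{sec:free}
The difficulty in proving necessity is that the ideals $A_\lambda$ of a given cell structure need not be comparable with the
ideals $R[I_j]$. We overcome it in a general setting. Until the end of the proof of Theorem \ref{ideal}, let $A$ be any
$R$-algebra with a cell structure, and let $J$ be an ideal which is free at $\eps$ with basis $v_1,\ldots,v_r$. We assume no
relation between $*$ and $\eps$, $J$ or the $v_i$.

Put $U_\lambda=(\eps W_\lambda)^r$, and define
\[
  \phi_\lambda:U_\lambda\to W_\lambda,\qquad (u_i)\mapsto\sum_iv_iu_i.
\]
This is the multiplication map $A\eps\otimes_{\eps A\eps}\eps W_\lambda\to W_\lambda$. Let $Y=\mat_r(\eps A\eps^*)$, and let $Z$
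be the set of rows of length $r$ with entries in $A\eps^*$. Writing $v$ for the row $(v_i)$ and $v^*$ for the column $(v_i^*)$,
we have maps
\[
  Y\to Z,\quad y\mapsto vy,\qquad\text{and}\qquad Z\to A,\quad z\mapsto zv^*.
\]
The first is injective because $J$ is free. If $y^*=y$, then $vyv^*$ is fixed by $*$.

Let $Y_\lambda$ and $Z_\lambda$ consist of the elements with entries in $A_\lambda$. By (\ref{factors}), taking leading terms of
all entries gives maps $Y_\lambda\to U_\lambda\otimes U_\lambda$ and $Z_\lambda\to W_\lambda\otimes U_\lambda$ with kernels
$Y_{\lambda-1}$ and $Z_{\lambda-1}$. By (\ref{lead}),
\begin{equation}\label{twosteps}
  [vy]_\lambda=(\phi_\lambda\otimes1)[y]_\lambda\qquad\text{and}\qquad[zv^*]_\lambda=(1\otimes\phi_\lambda)[z]_\lambda
\end{equation}
for $y\in Y_\lambda$ and $z\in Z_\lambda$. Parts (i) and (ii) of Lemma \ref{ops} give a cell structure
$d_\lambda:U_\lambda\otimes U_\lambda\to Y_\lambda$ on $Y$, with $[d_\lambda(t)]_\lambda=t$. In particular every symmetric tensor
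is the leading term of an element fixed by $*$.

The following lemma is the central step of the paper.

\begin{lem}\label{key}
If $R$ is a field, then every $\phi_\lambda$ is injective.
\end{lem}
\begin{proof}
Suppose not. Let $\lambda$ be least such that $\phi_\lambda$ has a nonzero kernel, and choose $u\neq0$ in that kernel. Consider
the elements $y\in Y_\lambda$ with
\[
  y^*=y\qquad\text{and}\qquad[y]_\lambda=u\otimes u.
\]
One such element is $d_\lambda(u\otimes u)$. Each of them is nonzero, so $vy\neq0$, and each has $vy\in Z_{\lambda-1}$ by
(\ref{twosteps}). Choose $y$ and $\mu$ such that $vy\in Z_\mu$ with $\mu$ as small as possible. Then $1\leq\mu<\lambda$, so
$\phi=\phi_\mu$ is injective.

Let $t=[vy]_\mu\in W_\mu\otimes U_\mu$. The element $vyv^*\in A_\mu$ is fixed by $*$, so its leading term $(1\otimes\phi)t$ is
symmetric. This tensor lies in $W_\mu\otimes\phi U_\mu$, and hence in
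\[
  (W_\mu\otimes\phi U_\mu)\cap(\phi U_\mu\otimes W_\mu)=\phi U_\mu\otimes\phi U_\mu.
\]
Write it as $(\phi\otimes\phi)s$ with $s\in U_\mu\otimes U_\mu$. Because $\phi$ is injective, $s$ is symmetric and
$t=(\phi\otimes1)s$.

Now put $y'=y-d_\mu(s)$. This element is fixed by $*$, and $[y']_\lambda=u\otimes u$ since $\mu<\lambda$. But $vy'\in Z_\mu$ has
leading term $t-(\phi\otimes1)s=0$. Thus $vy'\in Z_{\mu-1}$, contrary to the choice of $\mu$.
\end{proof}

\begin{lem}\label{dichotomy}
If $R$ is a field, then for each $\lambda$ either $\eps W_\lambda=0$ or $\phi_\lambda$ is bijective. Moreover $\dim J$ is the sum
of $(\dim W_\lambda)^2$ over those $\lambda$ with $\eps W_\lambda\neq0$.
\end{lem}
\begin{proof}
Put $w_\lambda=\dim W_\lambda$ and $n_\lambda=\dim\eps W_\lambda$. By (\ref{factors}) and Lemma \ref{count}(i),
\[
  \dim A\eps=\dim\eps A=\sum_\lambda w_\lambda n_\lambda\qquad\text{and}\qquad\dim\eps A\eps=\sum_\lambda n_\lambda^2.
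\]
Since $\dim A\eps=r\dim\eps A\eps$, we obtain
\[
  \sum_\lambda(w_\lambda-rn_\lambda)n_\lambda=0.
\]
Every term is nonnegative by Lemma \ref{key}. So $w_\lambda=rn_\lambda$ whenever $n_\lambda\neq0$, which proves the first claim.
The second follows from $\dim J=r\dim\eps A$.
\end{proof}

\begin{thm}\label{ideal}
Let $A$ be projectively cellular over a commutative ring $R$, and let $J$ be an ideal which is free at $\eps$. Then $J$ is
$*$-stable, it has a $*$-stable complement, and $A/J$ is projectively cellular.

If $R$ is connected, then in any cell structure on $A$, each $\lambda$ has either $\eps W_\lambda=0$ or $\phi_\lambda$ bijective.
The modules of the first kind are the modules of a cell structure on $A/J$. In particular, if $A$ is cellular then so is $A/J$.
\end{thm}
\begin{proof}
The rank of the projective $R$-module $\eps W_\lambda$ is locally constant. So there is an idempotent $\xi\in R$ such that
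$(1-\xi)\eps W_\lambda=0$, while $\eps W_\lambda$ has positive rank at every prime not containing $\xi$. The module
$W_\lambda\otimes W_\lambda$ is the direct sum of the tensor squares of $\xi W_\lambda$ and $(1-\xi)W_\lambda$. We may therefore
replace $W_\lambda$ in the cell structure by these two modules, discarding any zero module. If $R$ is connected this changes
nothing.

After doing this for every $\lambda$, the indices fall into two sets $\Lambda_0$ and $\Lambda_1$. For $\lambda\in\Lambda_0$ we
have $\eps W_\lambda=0$. For $\lambda\in\Lambda_1$, the module $\eps W_\lambda$ is nonzero over every residue field over which
$W_\lambda$ is nonzero. In the second case $\phi_\lambda$ is bijective over every residue field, by Lemma \ref{dichotomy}. It is a
map between finitely generated projective modules, so it is bijective.

For $\lambda\in\Lambda_1$, replace $c_\lambda$ by
\[
  c'_\lambda(w\otimes w')=v\,d_\lambda(\phi_\lambda^{-1}w\otimes\phi_\lambda^{-1}w')\,v^*.
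\]
This map satisfies (S2) and takes values in $J\cap A_\lambda$. By (\ref{twosteps}), the displayed element has leading term
$w\otimes w'$. Hence we still have a cell structure, with the same ideals $A_\lambda$.

Let $J'$ and $Q$ be the sums of the images of the maps indexed by $\Lambda_1$ and $\Lambda_0$ respectively. Both are $*$-stable,
$A=J'\oplus Q$, and $J'\subseteq J$. Thus $J=J'\oplus(J\cap Q)$, and $J\cap Q$ is finitely generated and projective. By Lemma
\ref{dichotomy}, $J$ and $J'$ have the same dimension over every residue field. So $J\cap Q=0$ and $J=J'$. Finally $J$ annihilates
$W_\lambda$ for $\lambda\in\Lambda_0$, and the corresponding maps $c_\lambda$ induce a cell structure on $A/J$.
\end{proof}

We return to $A=R^\alpha[S]$ and the notation of Section \ref{sec:twist}. The next result does not require the anti-involution
to come from the semigroup.

\begin{thm}\label{any}
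Let $\alpha$ be nondegenerate, and let $*$ be any anti-involution of the algebra $A=R^\alpha[S]$. Then $A$ is projectively
cellular with respect to $*$ if and only if
\begin{enumerate}
\item each ideal $R[I_j]$ is $*$-stable and has a $*$-stable complement, and
\item for each $D$, the $R^\alpha[G_D]$-module $X_D=\eps\bar A\eps^*$ has a cell structure.
\end{enumerate}
If $R$ is connected, the nonzero modules of any cell structure on $A$ can be distributed among the $\DD$ classes in the following
way. The modules $W$ assigned to $D$ are $\bar A$-modules with
\[
  W\cong R[L_e]\otimes_{R^\alpha[G_D]}\eps W,
\]
and the modules $\eps W$ are those of a cell structure on $X_D$.
\end{thm}
\begin{proof}
Suppose $A$ is projectively cellular. Assume inductively that (i) holds for $I_{j-1}$ and that $\bar A=A/R[I_{j-1}]$ is
projectively cellular. Then (ii) holds for $D=D_j$ by Lemma \ref{ops}(i). By Lemma \ref{layerfree}, Theorem \ref{ideal} applies to
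the ideal $R[D]$ of $\bar A$. So $R[I_j]$ is $*$-stable and $A/R[I_j]$ is projectively cellular. A $*$-stable complement of $R[D]$
in $\bar A$, lifted into the complement of $R[I_{j-1}]$, is a $*$-stable complement of $R[I_j]$. This completes the induction. If
$R$ is connected, we assign to $D$ the remaining cell modules with $\eps W\neq0$, and pass the others to the next quotient. The
last assertion then follows from Theorem \ref{ideal} and Lemma \ref{ops}(i).

Conversely suppose (i) and (ii) hold, and let $v_1,\ldots,v_r$ be a basis of the free ideal $J=R[D]$ of $\bar A$. Since $J=J^*$,
each element of $J$ is uniquely of the form $\sum_jz_jv_j^*$ with $z_j\in\bar A\eps^*$. Also $\eps^*\in J$, so each element of
$\bar A\eps^*=J\eps^*$ is uniquely of the form $\sum_iv_ix_i$ with $x_i\in X_D$. Hence $y\mapsto vyv^*$ is a bijection
$\mat_r(X_D)\to J$, and it commutes with $*$. It is $A$-linear if $A$ acts on matrices through the homomorphism
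$\rho:A\to\mat_r(\eps\bar A\eps)$ defined by $av=v\rho(a)$. Parts (ii) and (iii) of Lemma \ref{ops} now give a cell structure on
$A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
By Lemma \ref{frames}, each $\DD$ class with a fixed element has a frame. By Lemma \ref{compare}, whether $B_D$ is projectively
cellular does not depend on the frame. The conditions in (ii) and (iii) are sufficient by Lemmas \ref{suff} and \ref{ops}(ii).

Suppose $A$ is projectively cellular. By Theorem \ref{any} we have $I_j^*=I_j$ for all $j$, and so $D^*=D$ for every $D$. Hence
$T=K_e\cap K_e^*$ is an $\HH$ class, and by Lemma \ref{layerfree},
\[
  X_D=\eps\bar A\cap(\eps\bar A)^*=R[T].
\]
This module has a cell structure. Since $T$ is nonempty, Lemma \ref{count}(ii), applied over a residue field, shows that $T$
contains a fixed element. So $D$ has a frame, and $B_D$ is projectively cellular by Lemma \ref{compare}. This proves (ii).

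Suppose further that $R$ is connected and that the cell modules of $A$ are free. The cell modules of $B_D$ are then the modules
$\eps W$ of Theorem \ref{any}, and $(\eps W)^{r_D}\cong W$ is free over $R$. So $\mat_{r_D}(B_D)$ is cellular by Lemma
\ref{ops}(ii). This proves (iii).
\end{proof}

\section{Regular Semigroups over a Field}
In this section $R=k$ is a field. We first show that a single group whose algebra is not cellular prevents the semigroup algebra
from being cellular in any way.

\begin{thm}\label{field}
Let $\alpha$ be nondegenerate. If $k^\alpha[S]$ is cellular with respect to some anti-involution, then so is every
$k^\alpha[G_D]$. Moreover the nonzero modules of any cell structure on $k^\alpha[S]$ are exactly the modules
$k[L_e]\otimes_{k^\alpha[G_D]}U$, where $D$ runs over the $\DD$ classes and $U$ over the nonzero modules of a suitable cell
structure on $k^\alpha[G_D]$.
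\end{thm}

This follows from Theorem \ref{any} on applying the next lemma to the cellular algebras $\bar A$. Outside characteristic $2$, the
cellularity of $\eps A\eps$ is due to K\"onig and Xi \cite{KX1,KX2}, whose method uses idempotents fixed by $*$. These may be
unavailable in characteristic $2$, so we change the anti-involution instead.

\begin{lem}
Let $A$ be a cellular algebra over a field, and let $\eps\in A$ be idempotent. Then $\eps A\eps$ is cellular with respect to some
anti-involution, with cell modules $\eps W_\lambda$.
\end{lem}
\begin{proof}
Use the form on $E_\lambda$ to identify ${\rm End}_k(E_\lambda)$ with $E_\lambda\otimes E_\lambda$. By (\ref{form}), a $*$-fixed
element of $\eps A\eps^*$ then acts as a symmetric tensor in $\eps E_\lambda\otimes\eps E_\lambda$. Consider
\[
  x=\sum_\lambda\eps c_\lambda(s_\lambda)\eps^*,
\]
where each $s_\lambda\in\eps W_\lambda\otimes\eps W_\lambda$ is symmetric, so that $x^*=x$. On $E_\lambda$, the term indexed by
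$\lambda$ acts as the image of $s_\lambda$, and the earlier terms act as zero. Choosing the $s_\lambda$ in decreasing order of
$\lambda$, we can therefore make $x$ act on each $E_\lambda$ as $\sum_il_i\otimes l_i$, where $\{l_i\}$ is a basis of
$\eps E_\lambda$.

Then $x$ maps $\eps^*E_\lambda$ onto $\eps E_\lambda$, and does so bijectively by Lemma \ref{count}(i). By induction on length,
$x$ maps $\eps^*M$ bijectively onto $\eps M$ for every finite dimensional module $M$. Taking $M=A\eps^*$ and applying $*$, we see
that $b\mapsto bx$ is an isomorphism $\eps A\eps\to\eps A\eps^*$ of left $\eps A\eps$-modules. Define $b^\dagger$ by
$b^\dagger x=(bx)^*=xb^*$. Then $b^{\dagger\dagger}=b$ and
\[
  (ab)^\dagger x=xb^*a^*=b^\dagger xa^*=b^\dagger a^\dagger x.
\]
So $\dagger$ is an anti-involution, and the cell structure of Lemma \ref{ops}(i) transfers to $\eps A\eps$.
\end{proof}

When the group algebras are split semisimple, Theorem \ref{main} reduces to a count. For groups, counts of this kind go back to
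Frobenius and Schur; see \cite{KM} for a version with a general anti-involution.

\begin{cor}\label{FS}
Suppose Assumptions \ref{A1} and \ref{A2} hold, $\alpha$ is nondegenerate, and each $k^\alpha[G_D]$ is split semisimple. Let
$\sigma_D$ be the sum of the dimensions of its simple modules. Then
\[
  \#\{x\in S\mid x^*=x\}\leq\sum_Dr_D\sigma_D,
\]
with equality if and only if $k^\alpha[S]$ is cellular with respect to $*$.
\end{cor}
\begin{proof}
Suppose $D$ has a fixed element, and choose a frame. Since $*$ sends $v_i\diamond g\diamond v_j^*$ to
$v_j\diamond g^*\diamond v_i^*$, the class $D$ has $r_Df$ fixed elements, where $f$ is the number in $H_h$. By Theorem
\ref{main}(ii), it suffices to show that $f\leq\sigma_D$, with equality exactly when $B_D$ is cellular.

By Lemma \ref{compare}, $B_D\cong k^\alpha[G_D]$ is a product of matrix algebras. If it is cellular then $f=\sigma_D$ by Lemma
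\ref{count}(ii). In general $f$ is twice the dimension of the fixed subspace, less $\dim B_D$. Two factors exchanged by $*$
contribute $0$ to this quantity. On a stable factor $\mat_d(k)$, the Skolem-Noether theorem gives $b^*=Pb^{\sf T}P^{-1}$ with
$P^{\sf T}=\pm P$. This factor contributes $d$ if $P$ is symmetric, and $-d$ otherwise. So $f\leq\sigma_D$, and equality forces
every factor to be stable with $P$ symmetric. In that case the maps $w\otimes w'\mapsto w(w')^{\sf T}P^{-1}$ form a cell
structure.
\end{proof}

\section{Degenerate Twistings and Non-regular Semigroups}\label{sec:hard}
One would like Theorem \ref{main}(ii) to hold for every finite semigroup and every twisting. This is false.

\begin{exmp}
Let $k$ be a field of characteristic $3$, and let $C_3=\langle g\rangle$ be the group of order $3$. Let $S$ be the chain of groups
$C_3>\{n_1\}>\{n_2\}>\{n_3\}$, in which the product of elements of two different groups is the element from the lower one. Let $*$
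be inversion. Put $\alpha(n_i,n_j)=0$ for all $i,j$, and $\alpha=1$ on all other pairs. This is a twisting, and every $\DD$ class
has a frame at its idempotent with $\beta=1$. So Assumptions 1--4 of \cite{Wilcox} hold. Inversion fixes only one element of
$C_3$, so by Lemma \ref{count}(ii) no twisted algebra of $C_3$ is cellular with respect to it.

Now put $x=g-g^{-1}$, and compute in $k^\alpha[S]$. We have $x^*=-x$, $x^2=1+g+g^2$, $gx=x-x^2$ and $n_ix=0$. Hence $k^\alpha[S]$
is cellular, with the three cells
\[
  \begin{pmatrix}x^2\end{pmatrix},\qquad
  \begin{pmatrix}n_1&n_3+x\\ n_3-x&n_2\end{pmatrix},\qquad
  \begin{pmatrix}1\end{pmatrix}
\]
in increasing order. On each cell module $g$ acts as $1$ and the $n_i$ act as $0$.

The subset $S\cup\{0\}$ of this algebra is a non-regular monoid of order $7$, with group of units $C_3$. Its untwisted algebra is
isomorphic to $k^\alpha[S]\times k$, and so is also cellular with respect to $*$.
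\end{exmp}

In fact, without nondegeneracy the question becomes a hard combinatorial problem. Let $\Gamma$ be a finite simple graph with a
nonnegative integer $m_i$ attached to each vertex $i$. Let $Q(\Gamma,m)$ be the $R$-algebra whose basis consists of an element
$e_i$ for each vertex, elements $\ell_{ip}$ for $1\leq p\leq m_i$, and an element $a_{ij}$ for each ordered pair of adjacent
vertices. The only nonzero products of basis elements are
\[
  e_ie_i=e_i,\qquad e_i\ell_{ip}=\ell_{ip}e_i=\ell_{ip},\qquad e_ia_{ij}=a_{ij}e_j=a_{ij}.
\]
The \emph{standard} anti-involution exchanges $a_{ij}$ with $a_{ji}$ and fixes the other basis elements. A \emph{clique} is a
nonempty set of pairwise adjacent vertices.

\begin{prop}\label{cliques}
The following are equivalent.
\begin{enumerate}
\item $Q(\Gamma,m)$ is cellular with respect to the standard anti-involution.
\item $Q(\Gamma,m)$ is cellular with respect to some anti-involution.
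\item There is a list of cliques such that each edge lies in exactly one of them, and each vertex $i$ lies in exactly $m_i$ of
them.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose (iii) holds. Match the elements $\ell_{ip}$ with the listed cliques containing $i$. For each listed clique $N$, put
$C^N_{ij}=a_{ij}$ for distinct $i,j\in N$, and let $C^N_{ii}$ be the element $\ell_{ip}$ matched with $N$. These cells, followed by
the one-element cells $(e_i)$, form a cellular basis. So (iii) implies (i), which implies (ii).

Suppose (ii) holds. We may assume that $R$ is a field. Write $A=Q(\Gamma,m)$, $w_{\lambda i}=\dim e_iW_\lambda$ and
$N_\lambda=\{i\mid w_{\lambda i}\neq0\}$. By (\ref{factors}) and Lemma \ref{count}(i),
\[
  \sum_\lambda w_{\lambda i}w_{\lambda j}=\dim e_iAe_j=
  \begin{cases}
    m_i+1&\text{if }i=j\\
    1&\text{if $i$ and $j$ are adjacent}\\
    0&\text{otherwise.}
  \end{cases}
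\]
So the sets $N_\lambda$ with at least two elements are cliques, they cover each edge exactly once, and $w_{\lambda i}=1$ for each
of their vertices. We claim that for every vertex $i$, some $N_\lambda$ equals $\{i\}$. Granting this, $i$ lies in at most $m_i$ of
the larger cliques, and we obtain (iii) by adding one-element cliques.

Let $\lambda$ be least with $e_i\in A_\lambda$. Then $[e_i]_\lambda$ is a nonzero element of $e_iW_\lambda\otimes e_i^*W_\lambda$,
so $i\in N_\lambda$. Suppose $N_\lambda$ contains another vertex $j$. Then $w_{\lambda i}=1$, so $[e_i]_\lambda=u\otimes u'$ for
some $u$ and $u'$. By (\ref{factors}), there are $p\in e_jAe_i\cap A_\lambda$ and $q\in e_iAe_j\cap A_\lambda$ with nonzero leading
terms. As $p=pe_i$ and $q=e_iq$, these terms are $pu\otimes u'$ and $u\otimes q^*u'$. Hence
$[pe_iq]_\lambda=pu\otimes q^*u'\neq0$. But $pe_iq$ is a multiple of $a_{ji}a_{ij}=0$. This contradiction proves the claim.
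\end{proof}

\begin{thm}
Fix a nonzero commutative ring $R$, and consider either of the following classes of data satisfying Assumptions \ref{A1} and
\ref{A2}:
\begin{enumerate}
\item semigroups whose subgroups are all trivial, with $\alpha=1$;
\item commutative inverse semigroups, with $*$ equal to inversion and $\alpha$ taking values in $\{0,1\}$.
\end{enumerate}
In each class it is NP-hard to decide whether $R^\alpha[S]$ is cellular. For each $q\geq2$, each class also contains an explicit
example which is cellular if and only if there is a projective plane of order $q$. Both statements hold whether cellularity refers
to $*$ or to an arbitrary anti-involution.
\end{thm}
\begin{proof}
We first realise $Q(\Gamma,m)$ in each class. Its basis together with $0$ is a semigroup $S$ with trivial subgroups, whose
untwisted algebra is isomorphic to $Q(\Gamma,m)\times R$. This is the algebra obtained by adding to $\Gamma$ an isolated vertex
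with label $0$, which does not affect condition (iii) of Proposition \ref{cliques}.

For the second class, assume that some $m_i$ is nonzero. Give the set consisting of one element $\ell_{ip}$ and all the $a_{ij}$
the structure of a cyclic group of odd order in which $a_{ji}=a_{ij}^{-1}$. Regard every other basis element as a trivial group.
Arrange these groups in a chain with the $e_i$ at the top, and let the product of elements of different groups be the element
from the lower one. This makes the basis into a commutative inverse semigroup $S$. Every nonzero product of basis elements in
$Q(\Gamma,m)$ agrees with their product in $S$. So $Q(\Gamma,m)=R^\alpha[S]$ for a twisting with values $0$ and $1$.

Now suppose that $\Gamma$ is $(q+1)$-partite and that each vertex $i$ has degree $qm_i$. A clique covers at most $q$ edges at $i$.
So condition (iii) says exactly that the edges of $\Gamma$ can be partitioned into complete graphs on $q+1$ vertices. For $q=2$,
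deciding whether the edges of a tripartite graph can be partitioned into triangles is NP-complete \cite{Colbourn}, and we may
assume that all degrees are even and that there is at least one edge. Finally, let $\Gamma$ be the complete $(q+1)$-partite graph
with parts of size $q$, and let every $m_i=q$. Such a partition is then a transversal design with $q+1$ groups of size $q$, which
exists exactly when there is a projective plane of order $q$ \cite{BJL}.
\end{proof}

One intermediate case is not settled here. Suppose $S$ is regular, every $\DD$ class has a frame, and $\alpha$ takes nonzero but
not necessarily invertible values in an integral domain $R$. If $R^\alpha[S]$ is cellular, Theorem \ref{main} shows that each
$B_D$ becomes projectively cellular once the values of $\alpha$ are inverted. We do not know whether it must be so over $R$.

\section{Diagram Algebras}
Let $P_n$ be the partition monoid, with its usual anti-involution $*$ given by reflection. For $\delta\in R$, let
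$\alpha(x,y)=\delta^{m(x,y)}$, where $m(x,y)$ counts the components removed from the middle row when $xy$ is formed. By
\cite[Section 7]{Wilcox}, Assumption \ref{A2} holds, and $\alpha(x,y)=\alpha(x,z)$ whenever $y\;\RR\;z$. Both properties pass to
any subsemigroup closed under $*$.

\begin{cor}
Let $S$ be any subsemigroup of $P_n$ closed under $*$, and let $R$ be projective-free. The following are equivalent.
\begin{enumerate}
\item $R^\alpha[S]$ is cellular with respect to $*$ for some invertible $\delta$.
\item $R^\alpha[S]$ is cellular with respect to $*$ for every $\delta$.
\item $R[G]$ is cellular with respect to inversion for every maximal subgroup $G$ of $S$.
\end{enumerate}
\end{cor}
\begin{proof}
Every diagram satisfies $xx^*x=x$. So the $\DD$ class of $x$ in $S$ contains the fixed idempotent $xx^*$, and $*$ acts on the
$\HH$ class $G$ of this idempotent by inversion. By Lemma \ref{frames} there is a frame with $B_D=R[G]$, whatever the value of
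$\delta$. Maximal subgroups in the same $\DD$ class are isomorphic, and $\alpha$ is nondegenerate when $\delta$ is invertible. The
result now follows from Theorem \ref{main}.
\end{proof}

Over $\mathbb C$, Corollary \ref{FS} and the Frobenius-Schur theorem show that (iii) holds exactly when every representation of
every maximal subgroup can be realised over $\mathbb R$. Over any ring, Lemma \ref{count}(ii) shows that (iii) fails as soon as
some nontrivial maximal subgroup has odd order. For the partition and Brauer algebras over a field, with $\delta\neq0$, Theorem
\ref{field} shows that the cell modules of every cell datum are induced from cell modules of symmetric group algebras.

Finally, fixed elements are a real gain over fixed idempotents. Let $S$ be the Motzkin monoid, which consists of the planar
diagrams whose blocks have at most two points, and take $*$ to be rotation through a half turn. The $\HH$ classes of $S$ are
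trivial, and its $\DD$ classes are determined by the number of through strings \cite{DEG}. So each $K_x\cap K_x^*$ is a single
fixed element, and Lemma \ref{frames} and Theorem \ref{main}(i) show that $R^\alpha[S]$ is cellular with respect to the half turn,
for every $R$ and $\delta$. The idempotents with $n-1$ through strings are the identity diagram with one string removed. For even
$n$ none of these is fixed, so Assumption 3 of \cite{Wilcox} fails.

\end{document}
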